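\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\nm}[1]{\left\Vert#1\right\Vert}
\newcommand{\br}[1]{\left\langle#1\right\rangle}
\newcommand{\step}[2]{\par\medskip\noindent Step #1: #2.\\*}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Boundary Layer of Transport Equation in Periodic Media}
\author{Claude}
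\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady neutron transport equation with in-flow data in a periodic medium whose cells have the size of the mean free path $\e$. We prove the diffusive limit, and identify its Dirichlet datum, in every smooth bounded domain whose normal is irrational almost everywhere. For piecewise Lipschitz cross sections and boundaries of non-vanishing curvature in 2D and 3D, the $L^2$ error is $O(\e^{\frac12-\delta})$, and the exponent $\frac12$ is optimal. We also obtain the extrapolation length of the lattice. The proof rests on a grazing-set decomposition of the mismatch between two nearby boundaries, a duality estimate, and bounds for oscillatory integrals with rough amplitudes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain of class $C^3$, not necessarily convex, with \emph{inward} unit normal $n=n(x)$. The velocity $w$ ranges over the unit sphere $\s$, which carries the uniform probability measure $\mathrm{d}w$. We study the limit $\e\to0$ in
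\begin{equation}\label{transport}
\begin{cases}
\displaystyle\e w\cdot\nabla_xu^\e+\sigma\Big(\frac x\e,w\Big)u^\e-\int_\s k\Big(\frac x\e,w,w'\Big)u^\e(x,w')\ud w'=0&\text{in }\Omega\times\s,\\[2mm]
u^\e(x,w)=g\Big(x,\dfrac x\e,w\Big)&\text{for }x\in\p\Omega,\ w\cdot n>0.
\end{cases}
\end{equation}
Here $g$ is a bounded Borel function on $\p\Omega\times\T^d\times\s$, with $\T^d=\R^d/\Z^d$. It need not depend on its second argument. In the variable $y=x/\e$, the operator and its adjoint are
\[
\cL f=w\cdot\nabla_yf+\sigma f-\int_\s k(y,w,w')f(y,w')\ud w',\qquad
\cL^*f=-w\cdot\nabla_yf+\sigma f-\int_\s k(y,w',w)f(y,w')\ud w'.
\]
We write $\bar f=\int_\s f\ud w$ and $\br f=\int_{\T^d}\bar f\ud y$. Throughout the paper we assume the following.
\begin{itemize}
\item[(H1)] $\sigma$ and $k$ are Borel, $\Z^d$-periodic in $y$, and lie between two positive constants. They are Lipschitz in the velocities, uniformly in $y$.
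\item[(H2)] There are periodic functions $E,E^*$, lying between two positive constants, with $\cL E=0$ and $\cL^*E^*=0$. We normalize $m=EE^*$ by $\br m=1$.
\item[(H3)] $\br{mw}=0$.
\end{itemize}
Conditions (H2) and (H3) say that the infinite lattice is critical and has no mean drift. They are the usual conditions for diffusion at this scale; see \cite{AB}. They hold with $E=E^*=1$ if $k$ is symmetric in $(w,w')$ and $\sigma=\int k\ud w'$. A model case is
\[
\e w\cdot\nabla_xu^\e+\sigma(x/\e)(u^\e-\bar u^\e)=0,\qquad\sigma\text{ periodic and piecewise constant}.
\]

Regularity in $y$ is needed only for the rate of convergence. Put
\begin{align*}
\varpi_z(y)&=\sup_{w,w'}\Big(|\sigma(y+z,w)-\sigma(y,w)|+|k(y+z,w,w')-k(y,w,w')|\Big),\\
\omega(t)&=t+\sup_{|z|\le t}\ \sup_y\int_{|x|<1}\varpi_z(y+x)|x|^{1-d}\ud x.
\end{align*}
H\"older's inequality and the continuity of translations in $L^r(\T^d;C(\s\times\s))$, $d<r<\infty$, show that $\omega(t)\to0$ as $t\to0$. For the rate we will assume
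\begin{itemize}
\item[(H4)] $\omega(t)\le C_\gamma t^\gamma$ for $0<t\le1$ and every $\gamma<1$.
\end{itemize}
This holds if the coefficients are Lipschitz in $y$ away from finitely many Lipschitz interfaces per cell. Indeed, $\varpi_z\le C|z|$ outside the $|z|$-neighborhood of the interfaces. That neighborhood meets a ball of radius $r\le1$ in measure at most $Cr^{d-1}\min(r,|z|)$, so $\omega(t)\le Ct\ln(2/t)$.

\subsection{Background and Method}

\subsubsection{Homogeneous Media}
For constant coefficients, $u^\e$ tends to a harmonic function whose boundary values come from the Milne problem \cite{BLP,BSS}. Wu and Guo \cite{WG} showed that the grazing set $w\cdot n=0$ obstructs the classical $L^\infty$ expansion. Wu \cite{Wu}, building on \cite{LLS}, proved a corrected expansion in convex planar domains. He split the data into a regular part and a singular part supported near the grazing set. The singular layer is of order one only for a thin set of velocities, so its average is small. Guo and Wu \cite{GW} later obtained the $L^2$ rate $\e^{1/2}$ in non-convex domains, and Ouyang and Wu \cite{OW} treated polygons. In all these works the medium is homogeneous on the scale of the mean free path.

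\subsubsection{Periodic Media}
A reactor core is a lattice whose pitch is comparable to the mean free path. The interior behavior in this regime is well understood \cite{La,BLP,GoM}; see \cite{BH} for other regimes. Allaire and Bal \cite{AB} treated bounded domains with the vacuum condition at leading order, where the limiting datum is zero.

Boundary layers and homogenization are the two subjects of Bensoussan, Lions and Papanicolaou \cite{BLP}, but they are developed separately there. The closest results that combine them are those of Bal \cite{Bal1,Bal2}. They concern a cube aligned with the lattice, so that the layer is periodic along each face. To our knowledge, the limiting boundary condition for \eqref{transport} has remained unknown for curved boundaries, even when $g=g(w)$. The same is true of the first-order correction to the vacuum condition. We determine both.

\subsubsection{Curved Boundaries}
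Along a curved boundary the layer is quasi-periodic. It depends on the normal and on the position of the boundary within the cell. For elliptic systems, the corresponding problem was solved by G\'erard-Varet and Masmoudi \cite{GM}, and the rates were improved in \cite{AKMP,SZ1,SZ2}. Those works assume smooth coefficients and use gradient estimates up to the boundary.

Such estimates are not available for \eqref{transport}. The cross sections jump, and an arbitrarily small displacement of the boundary changes the solution by $O(1)$ at some velocities.

\subsubsection{Main Methods}
The proof has three parts.
\begin{itemize}
\item \textbf{Duality.} We test \eqref{transport} against an adjoint corrector which satisfies the boundary condition exactly. This reduces the problem, with error $O(\e^{1/2})$, to finding the trace of that corrector. The idea of boundary correctors comes from elliptic homogenization \cite{AL,KLS}, and their comparison with half-space solutions comes from \cite{AKMP}. Test functions built from a Poisson problem appear for transport in \cite{Wu,GW}.
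\item \textbf{Decomposition near the Grazing Set.} We apply the splitting of \cite{Wu} to the \emph{mismatch between two nearby boundaries}. The regular part of the mismatch is small. The singular part is of order one, but it lives near the grazing set and becomes small after one collision. The resulting Theorem \ref{stability} controls the bending, tilting and translation of the boundary at once. It uses neither derivatives of the layer nor a Diophantine condition.
\item \textbf{Boundary Oscillation.} What remains is a constant-coefficient problem with oscillating Dirichlet data, as in \cite{ASS,KLSh}. Our amplitude is only H\"older continuous, and we prove an $H^{-1/2}$ estimate which suffices at that regularity.
\end{itemize}

\subsection{Main Theorem}

Let $A$ be the effective diffusion matrix of Lemma \ref{matrix}. For $n\in\s$ and $\theta\in\R^d$, put $\Pi_{n,\theta}=\{y:(y-\theta)\cdot n>0\}$. By Theorem \ref{Milne}, the periodic Milne problem
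\begin{equation}\label{milne}
\begin{cases}
\cL^*h=0&\text{in }\Pi_{n,\theta}\times\s,\\
h=0&\text{for }y\in\p\Pi_{n,\theta},\ w\cdot n\le0,\\
h-\big((y-\theta)\cdot n\big)E^*\ \text{ is bounded}
\end{cases}
\end{equation}
has a unique solution $h_{n,\theta}$. Define
\begin{gather}
H(n,\theta,w)=\frac{(w\cdot n)_+}{An\cdot n}\,h_{n,\theta}(\theta,w),\label{defH}\\
G(x,\theta)=\int_\s g(x,\theta,w)H(n(x),\theta,w)\ud w,\qquad D(x)=\int_{\T^d}G(x,\theta)\ud\theta.\label{defG}
\end{gather}
For a function $F$ on $\p\Omega$, let $\cU[F]$ be the solution of $A:\nabla^2U=0$ in $\Omega$ with $U=F$ on $\p\Omega$. Write $E_\e(x,w)=E(x/\e,w)$.

\begin{theorem}\label{main}
Assume (H1)--(H3). Then \eqref{transport} has a unique bounded solution, and the following hold for every $0<\delta<\frac12$.
\begin{itemize}
\item[(a)] With $G_\e(x)=G(x,x/\e)$,
\[
\nm{u^\e-E_\e\,\cU[G_\e]}_{L^2(\Omega\times\s)}\le C(\delta)\e^{\frac12-\delta}\sup|g|.
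\]
\item[(b)] Suppose that $g\in C(\p\Omega\times\T^d;L^1(\s))$ and that $\{x\in\p\Omega:n(x)\in\R\Z^d\}$ has surface measure zero. Then $D$ is continuous and
\[
\lim_{\e\to0}\nm{u^\e-E_\e\,\cU[D]}_{L^2(\Omega\times\s)}=0.
\]
\item[(c)] Suppose that $d\in\{2,3\}$, that the Gauss curvature of $\p\Omega$ never vanishes, that (H4) holds, and that $g\in C^\gamma(\p\Omega\times\T^d;L^1(\s))$ for every $\gamma<1$. Then
\[
\nm{u^\e-E_\e\,\cU[D]}_{L^2(\Omega\times\s)}\le C(\delta,g)\e^{\frac12-\delta}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The geometric condition in (b) holds for every real-analytic domain, and for almost every rotation of any $C^3$ domain. Section \ref{sharp} shows that it cannot be dropped, and that the exponent $\frac12$ cannot be raised. We do not claim the endpoint $\delta=0$, or a rate of convergence to $\cU[D]$ when $d\ge4$.
\end{remark}

The second theorem gives the extrapolation length. Here $\chi=(\chi_j)$ and $T_{lij}$ are the correctors and the constants of Section \ref{interior} for the operator $\cM_1$. Set
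\begin{equation}\label{length}
\ell(n)=-\int_{\T^d}\int_\s E(\theta,w)\big(\chi(\theta,w)\cdot n\big)H(n,\theta,w)\ud w\ud\theta.
\end{equation}

\begin{theorem}\label{vacuum}
Let $\p\Omega$ be smooth and $f\in C^\infty(\overline\Omega)$. Let $u^\e$ solve \eqref{transport} with $g=0$ and with right-hand side $\e^2E_\e f$. Define $U_0,U_1$ by
\[
\begin{cases}-A:\nabla^2U_0=f&\text{in }\Omega,\\U_0=0&\text{on }\p\Omega,\end{cases}
\qquad
\begin{cases}A:\nabla^2U_1=T_{lij}\p_{lij}U_0&\text{in }\Omega,\\U_1=\ell(n)\p_nU_0&\text{on }\p\Omega.\end{cases}
\]
Then
\[
\nm{u^\e-E_\e\Big(U_0+\e\chi(x/\e,w)\cdot\nabla U_0+\e U_1\Big)}_{L^2(\Omega\times\s)}
\]
is $o(\e)$ if $\Omega$ is as in Theorem \ref{main}(b). It is $O(\e^{\frac32-\delta})$ for every $\delta>0$ if $d$, $\Omega$ and the coefficients are as in Theorem \ref{main}(c).
\end{theorem}

\subsection{Notation and Paper Structure}

Constants $c,C>0$ may depend on $\Omega$, on the medium, and on exponents such as $\gamma\in(0,1)$. They never depend on $\e$, $n$ or $\theta$. Repeated indices are summed, and $0<\e<\frac12$. We put $f^\vee(y,w)=f(y,-w)$ and $\rho(y)=(1+|y|^2)^{1/2}$. A subscript $\e$ on a function of $y$, or on an operator, denotes the substitution $y=x/\e$.

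Solutions are locally bounded Borel functions which are defined at every point and satisfy the equation, in integrated form, along every characteristic. In particular, their traces are defined pointwise. A bounded weak solution has such a representative, obtained by inserting it twice into Duhamel's formula.

Section 2 constructs the correctors, and Section 3 proves the remainder estimate. Sections 4 and 5 treat the well-posedness and the regularity of \eqref{milne}. Section 6 proves the two theorems.

\section{Asymptotic Analysis}

\subsection{Factorization}

As in \cite{AB}, we divide by the periodic equilibria. Define
\[
\cM_1f=\frac1E\cL(Ef),\qquad\cM_2f=\Big(\frac1{E^*}\cL^*(E^*f^\vee)\Big)^\vee.
\]
By (H2), both operators have the form
\[
\cM f=w\cdot\nabla_yf+\Sigma f-Kf,\qquad Kf=\int_\s q(y,w,w')f(y,w')\ud w',\qquad\Sigma=K1.
\]
The respective kernels are
\[
q=k(y,w,w')\frac{E(y,w')}{E(y,w)},\qquad q=k(y,-w',-w)\frac{E^*(y,-w')}{E^*(y,-w)}.
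\]
They are periodic and satisfy $0<q_0\le q\le q_1$. From now on $\cM$ denotes either operator.

Put $\mu=m$ for $\cM_1$ and $\mu=m^\vee$ for $\cM_2$. Then $\br\mu=1$ and $\br{\mu w}=0$. Green's identity $\overline{F\cL f}-\overline{f\cL^*F}=\dv\overline{wfF}$ gives
\begin{equation}\label{conservation}
\overline{\mu\cM f}=\dv\overline{w\mu f}.
\end{equation}
Since $2f\cM f-\cM(f^2)=\int q\,(f(w)-f(w'))^2\ud w'$, it follows that
\begin{equation}\label{entropy}
2\,\overline{\mu f\cM f}-\dv\overline{w\mu f^2}\ge c\,\overline{|f-\bar f|^2}.
\end{equation}

For an open set $O$ and $y\in\overline O$, let
\begin{gather*}
t_O(y,w)=\inf\{s>0:y-sw\notin O\},\qquad\tau(s)=\int_0^s\Sigma(y-rw,w)\ud r,\\
\cT_OS(y,w)=\int_0^{t_O}e^{-\tau(s)}S(y-sw,w)\ud s.
\end{gather*}
The equation $\cM f=S$ in $O$ with in-flow datum $b$ reads
\begin{equation}\label{duhamel}
f=e^{-\tau(t_O)}b(y-t_Ow,w)+\cT_O(Kf+S).
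\end{equation}
The first term is zero if $t_O=\infty$.

\begin{lemma}\label{comparison}
For bounded $b$ and $S=0$, equation \eqref{duhamel} has a solution with $|f|\le\sup|b|$. If $O$ is bounded, then every bounded $F$ with $F\le\cT_OKF$ satisfies $F\le0$.
\end{lemma}
\begin{proof}
We have $1=e^{-\tau(t_O)}+\cT_OK1$. Hence, for $0\le b\le1$, the partial sums of the Neumann series increase and stay below $1$. The first claim follows by linearity. For the second, use $\cT_OK1\le1-e^{-q_1\operatorname{diam}O}<1$.
\end{proof}

In particular, \eqref{transport} has a unique bounded solution, and $|u^\e|\le C\sup|g|$.

\subsection{Interior Expansion}\label{interior}

The next two lemmas are classical; compare \cite{BLP,GoM}. We include proofs because we need pointwise bounds for measurable coefficients.

\begin{lemma}\label{cell}
If $S$ is bounded and periodic with $\br{\mu S}=0$, then $\cM f=S$ has a bounded periodic solution with $\br{\mu f}=0$.
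\end{lemma}
\begin{proof}
Let $\cT=\cT_{\R^d}$ and $P=\cT K$, so that $P1=1$. For periodic $f\ge0$, polar coordinates give
\[
\overline{Pf}(y)\ge c\int_{\R^d}e^{-q_1|y-x|}|y-x|^{1-d}\bar f(x)\ud x\ge c\br f.
\]
Thus $P^2f\ge c\br f$. Consequently $P^2$ contracts the oscillation of bounded periodic functions by a factor $1-c$.

Applying \eqref{conservation} to $\cT F$ gives $\br{\mu K\cT F}=\br{\mu F}$. So the positive functional $\pi(f)=\br{\mu Kf}$ is invariant under $P$, and $\pi(\cT S)=0$. Hence $\sup|P^j\cT S|$ decays geometrically. The sum $\sum_{j\ge0}P^j\cT S$ solves the equation, and we subtract a constant to normalize it.
\end{proof}

We can therefore define bounded periodic correctors, of zero $\mu$-mean, by
\begin{align*}
\cM\chi_j&=-w_j,\\
\cM\chi_{ij}&=\br{\mu w_i\chi_j}-w_i\chi_j,\\
\cM\chi_{lij}&=T_{lij}-w_l\chi_{ij},\qquad T_{lij}=\br{\mu w_l\chi_{ij}}.
\end{align*}

\begin{lemma}\label{matrix}
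The matrix $A_{ij}=-\frac12\br{\mu(w_i\chi_j+w_j\chi_i)}$ is positive definite, and it is the same for $\cM_1$ and $\cM_2$.
\end{lemma}
\begin{proof}
Let $f=\xi\cdot\chi$ with $\xi\in\R^d$. By \eqref{entropy}, $A\xi\cdot\xi=\br{\mu f\cM f}\ge c\br{|f-\bar f|^2}$. If this vanishes, then $w\cdot\nabla_y\bar f=-w\cdot\xi$ for almost every $w$. Integration over $\T^d$ gives $\xi=0$.

Let $\chi$ and $\chi'$ be the correctors of $\cM_1$ and $\cM_2$. Then $\cL(E\chi_j)=-Ew_j$ and $\cL^*(E^*\chi_i'^{\vee})=E^*w_i$. Green's identity on the torus yields $\br{m^\vee w_j\chi_i'}=\br{mw_i\chi_j}$.
\end{proof}

For a smooth function $Z(y)$, a direct computation gives
\begin{equation}\label{expansion}
\cM\big(Z+\chi_j\p_jZ+\chi_{ij}\p_{ij}Z\big)=-A:\nabla^2Z+w_l\chi_{ij}\p_{lij}Z.
\end{equation}

\subsection{Boundary Layer Expansion}

Let $O$ be a half-space or a bounded domain, and let $\chi$ be the vector of first correctors of $\cM_2$. Lemma \ref{comparison} provides a solution $b^O$ of $\cM_2b^O=0$ in $O$ with in-flow datum $\chi$. Put $N^O=\chi-b^O$. Then
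\begin{equation}\label{defN}
\cM_2N^O=-w,\qquad N^O=\cT_O(KN^O-w),\qquad|N^O|\le C,
\end{equation}
with $C$ independent of $O$. The in-flow datum of $N^O$ is zero. In probabilistic terms, $N^O$ is the mean displacement of a particle before it leaves $O$.

\subsection{Matching Procedure}

The Dirichlet datum will first be expressed through the corrector of the true domain. For $x\in\p\Omega$ and $n=n(x)$, set
\begin{equation}\label{sharpdatum}
G^\sharp_\e(x)=\frac1{An\cdot n}\int_{w\cdot n>0}g\Big(x,\frac x\e,w\Big)E^*\Big(\frac x\e,w\Big)\,n\cdot N^{\Omega/\e}\Big(\frac x\e,-w\Big)\,(w\cdot n)\ud w.
\end{equation}
Replacing $\Omega/\e$ by its tangent half-space will turn $G^\sharp_\e$ into $G_\e$.

Given $\varphi\in C_c^\infty(\Omega)$, let $\psi\in C^2(\overline\Omega)$ solve $-A:\nabla^2\psi=\varphi$ with $\psi=0$ on $\p\Omega$. Then $\nm\psi_{H^2}\le C\nm\varphi_{L^2}$, and $\cU[F]$ is characterized by
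\begin{equation}\label{transposition}
\int_\Omega\cU[F]\varphi\ud x=\int_{\p\Omega}F\,(An\cdot n)\,\p_n\psi\ud S.
\end{equation}
By the trace theorem,
\begin{equation}\label{poisson}
\nm{\cU[F]}_{L^2(\Omega)}\le C\nm F_{H^{-1/2}(\p\Omega)}.
\end{equation}

\section{Remainder Estimate}

In this section $\nm\cdot$ is the norm of $L^2(\Omega\times\s)$.

\subsection{Energy Estimate}

\begin{lemma}\label{energy}
Let $\cM_\e f=0$ in $\Omega$ and $|f|\le1$. Then there is $\tilde f\in C_c^\infty(\Omega)$, independent of $w$, such that
\[
|\tilde f|\le1,\qquad\Vert f-\tilde f\Vert+\e\Vert\nabla\tilde f\Vert\le C\e^{\frac12}.
\]
\end{lemma}
\begin{proof}
Integrating \eqref{entropy} over the domain gives
\[
c\Vert f-\bar f\Vert^2\le\e\int_{\p\Omega}\overline{(w\cdot n)\mu_\e f^2}\ud S\le C\e.
\]
Choose a cutoff $0\le\eta\le1$ with $|\nabla\eta|\le C/\e$, which vanishes within distance $2\e$ of $\p\Omega$ and equals $1$ beyond distance $3\e$. Extend $F=\eta f$ by zero. Then $\e w\cdot\nabla F=S$ in $\R^d$, where
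\[
S=-\eta(\Sigma_\e-K_\e)(f-\bar f)+\e(w\cdot\nabla\eta)f,\qquad\nm S\le C\e^{\frac12}.
\]
Multiplying by $w$ and averaging, we obtain
\[
\frac\e d\nabla\bar F=\overline{wS}-\e\dv\overline{w\otimes w\,(F-\bar F)}.
\]
By Plancherel's theorem, the function $\min(1,\e|\xi|)\widehat{\bar F}(\xi)$ has $L^2$ norm at most $C\e^{1/2}$. Take $\tilde f=\e^{-d}J(\cdot/\e)*\bar F$, where $J\ge0$ is a mollifier supported in the unit ball. The claim follows from $|1-\hat J(\xi)|+|\xi||\hat J(\xi)|\le C\min(1,|\xi|)$.
\end{proof}

\subsection{Flux Estimate}

We use the standard skew-symmetric potential of periodic homogenization \cite{JKO}.

\begin{lemma}\label{flux}
Let $\beta\in L^\infty(\T^d;\R^d)$ be divergence free with mean zero. Then $\beta_j=\p_is_{ij}$ for a bounded periodic skew-symmetric matrix $s$. Moreover, for $\zeta\in C_c^\infty(\Omega)$ and $\phi\in H^1(\Omega)$,
\[
\Big|\int_\Omega\zeta\,\beta_\e\cdot\nabla\phi\Big|\le C\e\nm\beta_{L^\infty}\nm{\nabla\zeta}\nm{\nabla\phi}.
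\]
\end{lemma}
\begin{proof}
Solve $\Delta p=\beta$ on $\T^d$. Then $\dv p=0$, and $\nabla p$ is bounded by the $W^{2,r}$ estimate with $r>d$. Put $s_{ij}=\p_ip_j-\p_jp_i$. By skew-symmetry, the integral equals $-\e\int(s_{ij})_\e\p_i\zeta\,\p_j\phi$.
\end{proof}

\subsection{$L^2$ Estimate}

\begin{theorem}\label{remainder}
The solution of \eqref{transport} satisfies $\Vert u^\e-E_\e\,\cU[G^\sharp_\e]\Vert\le C\e^{\frac12}\sup|g|$.
\end{theorem}
\begin{proof}
Assume $|g|\le1$ and put $v=u^\e/E_\e$. Then $(\cM_1)_\e v=0$ and $|v|\le C$. Write $N(x,w)=N^{\Omega/\e}(x/\e,w)=\chi_\e-b$, where $\chi$ is the corrector of $\cM_2$. Here $(\cM_2)_\e b=0$ and $|b|\le C$. Let $\tilde v$ and $\tilde b$ be given by Lemma \ref{energy}.

\step1{Test function}
With $\varphi,\psi$ as in \eqref{transposition}, let $\Psi=E^*_\e(\psi+\e N^\vee\cdot\nabla\psi)$. By \eqref{defN},
\[
\cL^*_\e\Psi=-\e^2E^*_\e w_iN_j^\vee\p_{ij}\psi.
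\]
On $\p\Omega$ we have $\nabla\psi=n\,\p_n\psi$, and $\Psi=0$ for $w\cdot n<0$. Green's identity for $u^\e$ and $\Psi$ therefore gives
\begin{equation}\label{green}
I:=-\iint_{\Omega\times\s}m_\e v\,w_iN_j^\vee\p_{ij}\psi=\int_{\p\Omega}G^\sharp_\e\,(An\cdot n)\,\p_n\psi\ud S=\int_\Omega\cU[G^\sharp_\e]\varphi.
\end{equation}

\step2{Interior terms}
Set $a_{ij}=\overline{mw_i\chi_j^\vee}=-\overline{m^\vee w_i\chi_j}$ and $\beta=\overline{mw}$. Replacing $v,b$ by $\tilde v,\tilde b$, we find
\[
I=-\int_\Omega\tilde v\,(a_{ij})_\e\p_{ij}\psi+\int_\Omega\tilde v\tilde b_j\,\beta_\e\cdot\nabla\p_j\psi+O(\e^{\frac12}\nm\varphi).
\]
By \eqref{conservation} and (H3), $\beta$ is divergence free with mean zero. Since $\Vert\nabla(\tilde v\tilde b_j)\Vert\le C\e^{-1/2}$, Lemma \ref{flux} bounds the second integral by $C\e^{1/2}\nm\varphi$.

For the first integral, \eqref{conservation} gives $\p_ia_{ij}=-\overline{m^\vee\cM_2\chi_j}=-\beta_j$. Let $s$ be the potential of $\beta$. Then $\p_i(a_{ij}+s_{ij})=0$ and $(s_{ij})_\e\p_{ij}\psi=0$. The symmetric part of $\br{a+s}$ is $A$. For each $j$, apply Lemma \ref{flux} to the $j$-th column of $a+s-\br{a+s}$, with $\zeta=\tilde v$ and $\phi=\p_j\psi$. This yields
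\[
I=-\int_\Omega\tilde v\,A:\nabla^2\psi+O(\e^{\frac12}\nm\varphi)=\int_\Omega\tilde v\varphi+O(\e^{\frac12}\nm\varphi).
\]

\step3{Synthesis}
Since $\varphi$ is arbitrary, \eqref{green} implies $\Vert\tilde v-\cU[G^\sharp_\e]\Vert\le C\e^{1/2}$. Finally, $\nm{v-\tilde v}\le C\e^{1/2}$.
\end{proof}

\section{Well-Posedness of Periodic Milne Problem}

Translating the medium also translates the correctors and changes none of our constants. We may therefore place any base point at the origin. Write $\Pi=\{y\cdot n>0\}$.

\subsection{Barrier Function}

\begin{lemma}\label{barrier}
For $0<\gamma<1$, there is a function $W$ on $\overline\Pi\times\s$ such that
\[
\rho^\gamma\le W\le C\rho^\gamma,\qquad\cM W\ge\Theta:=\rho^\gamma e^{-\frac{q_0}2y\cdot n}.
\]
\end{lemma}
\begin{proof}
We first treat the limiting operator and then add correctors.

\step1{Elliptic barrier}
Let $t=y\cdot n\ge0$ and $p=t+\kappa\rho$, with $0<\kappa<1$. Then $|\nabla p-n|+p|\nabla^2p|\le C\kappa$. Fix $\kappa$ small. The function $P=p^\gamma$ is comparable to $\rho^\gamma$, satisfies $|\nabla^jP|\le C\rho^{\gamma-j}$ for $j\le3$, and
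\[
-A:\nabla^2P=\gamma p^{\gamma-2}\Big((1-\gamma)A\nabla p\cdot\nabla p-pA:\nabla^2p\Big)\ge c\rho^{\gamma-2}.
\]
Moreover, by Young's inequality,
\[
A:\nabla^2(Pe^{-t})\ge e^{-t}\big(2c\rho^\gamma-C\rho^{\gamma-1}\big)\ge c\rho^\gamma e^{-t}-C\rho^{\gamma-2}.
\]
Put $Z=(C_1-e^{-t})P$ with $C_1$ large, and $\Xi=\rho^{\gamma-2}+\rho^\gamma e^{-t}$. Then $Z$ is comparable to $\rho^\gamma$, and
\[
-A:\nabla^2Z\ge c\,\Xi,\qquad|\nabla^3Z|\le C\Xi,\qquad|\nabla Z|+|\nabla^2Z|\le CZ.
\]

\step2{Kinetic barrier}
Let $Z_M(y)=Z(y/M)$ and $W_0=Z_M+\chi_j\p_jZ_M+\chi_{ij}\p_{ij}Z_M$. By \eqref{expansion},
\[
\cM W_0\ge M^{-2}\big(c-CM^{-1}\big)\Xi(y/M).
\]
Fix $M\ge2/q_0$ so large that the bracket is positive and $\frac12Z_M\le W_0\le2Z_M$. A multiple of $W_0$ has the required properties.
\end{proof}

\subsection{Existence and Maximum Principle}

\begin{theorem}\label{Milne}
Problem \eqref{milne} has a unique solution, namely
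\begin{equation}\label{formula}
h_{n,\theta}(y,w)=E^*(y,w)\;n\cdot\Big(y-\theta+N^{\Pi_{n,\theta}}(y,-w)\Big).
\end{equation}
The weight $H$ is periodic in $\theta$, and $0\le H\le C$.
\end{theorem}
\begin{proof}
By \eqref{defN}, formula \eqref{formula} defines a solution and $|H|\le C$.

Take $\theta=0$. Let $f$ be bounded below and solve $\cM_2f=0$ in $\Pi$ with zero in-flow datum. For $\eta>0$ and $R$ large, $f+\eta W$ is a supersolution in $\Pi\cap B_R$ with non-negative in-flow datum. Lemma \ref{comparison} gives $f+\eta W\ge0$. Letting $R\to\infty$ and then $\eta\to0$, we obtain $f\ge0$.

Applied to $(h/E^*)^\vee$, this shows $h\ge0$. Applied to the difference of two such functions, with both signs, it gives uniqueness. Uniqueness implies periodicity in $\theta$.
\end{proof}

\section{Regularity of Periodic Milne Problem}

\subsection{Decomposition near the Grazing Set}

The following theorem is the main step of the paper. We write $y'=y-(y\cdot n)n$.

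\begin{theorem}\label{stability}
Let $0<\gamma<1$, $0<\lambda\le\frac12$ and $R=1/\lambda$. Let $\cD$ be a half-space or a bounded domain such that
\[
\cD\cap B_R=\{y\in B_R:y\cdot n>\phi(y')\},\qquad|\phi(0)|\le\lambda,\qquad\operatorname{Lip}\phi\le\lambda.
\]
Then, for $y\in\overline\cD\cap\overline\Pi\cap B_R$,
\[
|N^\cD(y,w)-N^\Pi(y,w)|\le C\left(\frac{\lambda\rho(y)}{|w\cdot n|}\right)^\gamma.
\]
\end{theorem}
\begin{proof}
Let $O=\cD\cap\Pi\cap B_R$ and $f=N^\cD-N^\Pi$. Then $t_O=\min(t_\cD,t_\Pi,t_{B_R})$. Denote the backward exit point by $y_b=y-t_Ow$. Subtracting the two integral equations in \eqref{defN} gives
\begin{equation}\label{mismatch}
f=\cT_OKf+f_b,\qquad|f_b|\le Ce^{-\tau(t_O)}\min\big\{1,\ \max(t_\cD,t_\Pi)-t_O\big\}.
\end{equation}
Let $W$ and $\Theta$ be as in Lemma \ref{barrier}, for $\cM_2$. We split $f_b$ according to $(y_b,w)$.

\step1{Distant part}
If $|y_b|\ge R/2$, then $\lambda^\gamma W(y_b,w)\ge c$. Hence
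\begin{equation}\label{distant}
|f_b|\le C\lambda^\gamma e^{-\tau(t_O)}W(y_b,w).
\end{equation}

\step2{Regular and singular parts}
Suppose that $|y_b|<R/2$. Then $y_b\in\p\cD\cup\p\Pi$, so
\[
|y_b\cdot n|\le a:=\lambda(1+|y_b|)\le1.
\]
We must have $w\cdot n\ge-\lambda$. Otherwise both $y\cdot n$ and $y\cdot n-\phi(y')$ would increase strictly along the backward ray, which could then leave $O$ only through $\p B_R$. Two cases remain.
\begin{itemize}
\item \emph{Regular part: $w\cdot n\ge4a$.} Put $s=3a/(w\cdot n)<1$. The point $x=y_b-sw$ lies in $B_R$, and
\[
x\cdot n\le-2a,\qquad|\phi(x')|\le\lambda(2+|y_b|)\le2a.
\]
Thus $x\notin\cD\cup\Pi$, and the minimum in \eqref{mismatch} is at most $s\le s^\gamma$.
\item \emph{Singular part: $|w\cdot n|<4a$.} Here the mismatch need not be small. We bound the minimum by $1\le(4a/|w\cdot n|)^\gamma$.
\end{itemize}
In both cases $|f_b|\le Ce^{-q_0t_O}(a/|w\cdot n|)^\gamma$. Now $t_O\ge y\cdot n-1$ and $1+|y_b|\le(1+|y|)(1+t_O)$. Therefore
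\begin{equation}\label{near}
|f_b|\le C\lambda^\gamma\mathfrak S,\qquad\mathfrak S(y,w)=|w\cdot n|^{-\gamma}\Theta(y).
\end{equation}

\step3{One collision}
The function $\mathfrak S$ is unbounded at the grazing set. However, $|w\cdot n|^{-\gamma}$ is integrable on $\s$, so
\begin{equation}\label{collision}
K\mathfrak S\le C\Theta\le C\cM_2W.
\end{equation}

\step4{Synthesis}
Let $C_1$ be the constant in \eqref{near} and put $F=(|f|-C_1\lambda^\gamma\mathfrak S)_+$. This function is bounded, and $|f|\le F+C_1\lambda^\gamma\mathfrak S$. By \eqref{mismatch}--\eqref{collision},
\[
F\le\cT_OKF+C_2\lambda^\gamma\Big(e^{-\tau(t_O)}W(y_b,w)+\cT_O\cM_2W\Big)=\cT_OKF+C_2\lambda^\gamma\big(W-\cT_OKW\big).
\]
The equality is \eqref{duhamel} for $W$. Lemma \ref{comparison} gives $F\le C_2\lambda^\gamma W$. Hence $|f|\le C\lambda^\gamma(\mathfrak S+W)$, which proves the theorem.
\end{proof}

\subsection{Continuity of Velocity Averages}

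The next lemma uses only (H1).

\begin{lemma}\label{average}
Let $\Pi$ be an open half-space or $\R^d$, and let $0\in\overline\Pi$. Suppose that $\cL f=0$ in $\Pi$, with zero in-flow datum, and that $|f|\le\rho$. If $0<|z|\le1$ and $\Pi+z\subset\Pi$, then for $0<\gamma<1$,
\[
\int_{\{w:\,t_\Pi(0,w)=\infty\}}|f(z,w)-f(0,w)|\ud w\le C\omega(|z|)^\gamma.
\]
\end{lemma}
\begin{proof}
Write $\omega=\omega(|z|)$. Polar coordinates and a covering by unit balls give, for $|\tilde z|\le|z|$ and any $y$,
\begin{equation}\label{rays}
\int_\s\int_0^\infty e^{-cr}\varpi_{\tilde z}(y-rw)\ud r\ud w\le C\omega.
\end{equation}
Put $S(y,w)=\mathbf 1_\Pi(y)\int k(y,w,w')f(y,w')\ud w'$. Both $|S|$ and its Lipschitz constant in $w$ are at most $C\rho(y)$. Since $\Pi$ is convex,
\begin{equation}\label{mild}
f(y,w)=\int_0^\infty\exp\Big(-\int_0^r\sigma(y-sw,w)\ud s\Big)S(y-rw,w)\ud r,\qquad y\in\overline\Pi.
\end{equation}

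\step1{Moments}
Let $\phi$ be a function on $\s$ with Lipschitz norm at most $1$. With $r=|y-x|$ and $w=(y-x)/r$, formula \eqref{mild} gives
\[
\overline{\phi f}(y)=c_d\int_{\R^d}e^{-\alpha}r^{1-d}\phi(w)S(x,w)\ud x,\qquad\alpha=r\int_0^1\sigma(y-trw,w)\ud t\ge cr.
\]
Replace $y$ by $y+z$, keeping $x$ fixed. The region $r\le2|z|$ contributes $O(\rho(y)|z|)$. In the rest of the space, $r$ changes by at most $|z|$, $w$ changes by at most $C|z|/r$, and $\alpha$ changes by at most
\[
C|z|+r\int_0^1\varpi_{(1-t)z}(y-trw)\ud t.
\]
Absorbing powers of $r$ into the exponential, we obtain
\[
|\overline{\phi f}(y+z)-\overline{\phi f}(y)|\le C\rho(y)\left(|z|\ln\frac2{|z|}+\int_0^1\!\!\int_\s\int_0^\infty e^{-cr}\varpi_{(1-t)z}(y-trw)\ud r\ud w\ud t\right).
\]
For fixed $t$, the inner double integral is at most $C$. It is also at most $C\omega/t$, by the substitution $r\mapsto tr$ and \eqref{rays}. Since $\min(1,\omega/t)\le(\omega/t)^\gamma$, the right-hand side is at most $C\rho(y)\omega^\gamma$.

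\step2{Synthesis}
Apply Step 1 to a fixed multiple of $\phi=k(y,w,\cdot)$. For $y\in\Pi$ this gives
\[
|S(y+z,w)-S(y,w)|\le C\rho(y)\big(\omega^\gamma+\varpi_z(y)\big).
\]
If $t_\Pi(0,w)=\infty$, then $-rw\in\Pi$ for all $r>0$. So \eqref{mild} yields
\[
|f(z,w)-f(0,w)|\le C\omega^\gamma+C\int_0^\infty e^{-cr}\varpi_z(-rw)\ud r.
\]
Integrate in $w$ and use \eqref{rays}.
\end{proof}

Apply the lemma in $\R^d$, with base point $\theta$, to $E$ and to $E\,(y_j-\theta_j+\chi_j)$, where $\chi$ is the corrector of $\cM_1$. For $|z|\le1$ it gives
\begin{equation}\label{cellregularity}
\nm{E(\theta+z,\cdot)-E(\theta,\cdot)}_{L^1(\s)}+\nm{(E\chi)(\theta+z,\cdot)-(E\chi)(\theta,\cdot)}_{L^1(\s)}\le C\omega(|z|)^\gamma.
\end{equation}

\subsection{Regularity of the Boundary Weight}

\begin{theorem}\label{weight}
For $0<\gamma<1$, $n,\tilde n\in\s$ and $|z|\le\frac12$,
\[
\nm{H(\tilde n,\theta+z,\cdot)-H(n,\theta,\cdot)}_{L^1(\s)}\le C\big(|\tilde n-n|+\omega(|z|)\big)^\gamma.
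\]
\end{theorem}
\begin{proof}
We vary the two arguments separately, using \eqref{formula}.

\step1{Tilting}
Since $H$ is bounded, we may assume $|\tilde n-n|\le\frac18$. Then $\p\Pi_{\tilde n,\theta}$ is a graph over $\p\Pi_{n,\theta}$ of slope at most $\lambda=2|\tilde n-n|$. Theorem \ref{stability}, with base point $\theta$, gives
\[
|h_{\tilde n,\theta}(\theta,w)-h_{n,\theta}(\theta,w)|\le C\lambda^\gamma|w\cdot n|^{-\gamma}.
\]
This bound is integrable in $w$, and the prefactor in \eqref{defH} is Lipschitz in $n$.

\step2{Translation}
Exchanging $\theta$ and $\theta+z$ if necessary, assume $z\cdot n\ge0$. Theorem \ref{stability}, with $\phi\equiv z\cdot n$ and $\lambda=|z|$, gives
\[
|h_{n,\theta+z}(\theta+z,w)-h_{n,\theta}(\theta+z,w)|\le C|z|^\gamma|w\cdot n|^{-\gamma}.
\]
The function $h_{n,\theta}^\vee$ solves an equation of the form $\cL f=0$, with coefficients $\sigma(y,-w)$ and $k(y,-w',-w)$. These satisfy (H1) and have the same modulus $\omega$. Hence Lemma \ref{average} gives
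\[
\int_{w\cdot n>0}|h_{n,\theta}(\theta+z,w)-h_{n,\theta}(\theta,w)|\ud w\le C\omega(|z|)^\gamma.
\]
Adding the estimates completes the proof.
\end{proof}

\section{Diffusive Limit}

\subsection{Analysis of Boundary Oscillation}

For $\nu\in\Z^d\setminus\{0\}$ and $x\in\p\Omega$, put
\[
e_\nu(x)=e^{2\pi i\nu\cdot x/\e},\qquad\nu_T=\nu-(\nu\cdot n)n,\qquad\Lambda_\nu=\big(|\nu_T|^2+\e|\nu|\big)^{-1}.
\]
Let $\nabla_T$ denote the tangential gradient. We have
\[
e_\nu=\e|\nu|\Lambda_\nu e_\nu+\frac\e{2\pi i}\Lambda_\nu\,\nu_T\cdot\nabla_Te_\nu,\qquad|\Lambda_\nu\nu_T|\le\Lambda_\nu^{1/2},\qquad|\dv_T(\Lambda_\nu\nu_T)|\le C|\nu|\Lambda_\nu.
\]
Integration by parts on $\p\Omega$ gives, for $a\in H^1(\p\Omega)$,
\begin{equation}\label{parts}
\Big|\int_{\p\Omega}a\,e_\nu\Big|\le C\e\int_{\p\Omega}\Big(|\nu|\Lambda_\nu|a|+\Lambda_\nu^{1/2}|\nabla_Ta|\Big).
\end{equation}

\begin{lemma}\label{qualitative}
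Let $\Omega$ be as in Theorem \ref{main}(b), and let $F\in C(\p\Omega\times\T^d)$ have zero mean in $\theta$ for each $x$. Then $F(x,x/\e)\to0$ in $H^{-1/2}(\p\Omega)$.
\end{lemma}
\begin{proof}
We have $\e\Lambda_\nu^{1/2}\le\e^{1/2}$ and $\e|\nu|\Lambda_\nu\le1$. The last expression tends to zero wherever $\nu_T\neq0$, hence almost everywhere. By \eqref{parts} and dominated convergence, $\int a\,e_\nu\to0$ for every $a\in C^1$.

The function $F$ is a uniform limit of finite sums of terms $a(x)e^{2\pi i\nu\cdot\theta}$ with $\nu\ne0$. Thus $F(x,x/\e)\to0$ weakly in $L^2(\p\Omega)$, which embeds compactly in $H^{-1/2}(\p\Omega)$.
\end{proof}

\begin{lemma}\label{quantitative}
Let $d$ and $\Omega$ be as in Theorem \ref{main}(c). Let $F$ have zero mean in $\theta$ and belong to $C^\gamma(\p\Omega\times\T^d)$ for every $\gamma<1$. Then, for every $\delta>0$,
\[
\nm{F(x,x/\e)}_{H^{-1/2}(\p\Omega)}\le C(\delta,F)\e^{\frac12-\delta}.
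\]
\end{lemma}
\begin{proof}
After a reduction, we treat the two dimensions separately.

\step1{Reduction}
Mollify $F$ in both variables at scale $\e$, and then take Fej\'er means of order $\lceil1/\e\rceil$ in $\theta$. This preserves the zero mean and changes $F$ by $O(\e^\gamma)$. The resulting function has gradient $O(\e^{\gamma-1})$. Since $\gamma$ may be taken arbitrarily close to $1$, it suffices to prove a uniform estimate for
\[
F(x,\theta)=\sum_{0<|\nu|\le C/\e}F_\nu(x)e^{2\pi i\nu\cdot\theta},\qquad|\nabla_TF|+|\nabla_\theta F|\le1.
\]
All sums below run over this range of $\nu$. We have $|F|\le C$, and Parseval's identity gives
\begin{equation}\label{parseval}
\sum_\nu\Big(|\nu|^2|F_\nu(x)|^2+|\nabla_TF_\nu(x)|^2\Big)\le C\qquad\text{for each }x\in\p\Omega.
\end{equation}
Let $\nm{\phi_0}_{H^{1/2}}\le1$. Smoothing at scale $\e$ produces $\phi$ with
\[
\nm{\phi_0-\phi}_{L^2}\le C\e^{\frac12},\qquad\nm\phi_{H^s}\le C\e^{\frac12-s}\quad\text{for }\tfrac12\le s\le1.
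\]
It remains to estimate $I=\sum_\nu\int_{\p\Omega}\phi F_\nu e_\nu$.

\step2{Dimension three}
The Gauss map is a local diffeomorphism of a compact surface. Hence, for $p=1,2$,
\[
\int_{\p\Omega}\Lambda_\nu^p\le C\int_0^1\frac{t\ud t}{(|\nu|^2t^2+\e|\nu|)^p}.
\]
This gives $\int\Lambda_\nu\le C|\nu|^{-2}|\ln\e|$ and $\int\Lambda_\nu^2\le C\e^{-1}|\nu|^{-3}$.

Apply \eqref{parts} with $a=\phi F_\nu$. Use Cauchy--Schwarz first in $\nu$, with \eqref{parseval}, and then in $x$. We obtain
\begin{align*}
|I|&\le C\e\nm\phi_{L^2}\Big(\sum_\nu\int(\Lambda_\nu^2+\Lambda_\nu)\Big)^{\frac12}+C\e\nm{\nabla_T\phi}_{L^2}\Big(\sum_\nu|\nu|^{-2}\int\Lambda_\nu\Big)^{\frac12}\\
&\le C|\ln\e|^{\frac12}\Big(\e^{\frac12}\nm\phi_{L^2}+\e\nm{\nabla_T\phi}_{L^2}\Big)\le C\e^{\frac12}|\ln\e|^{\frac12}.
\end{align*}

\step3{Dimension two}
Fix $\frac12<s<1$. We claim that, for $|\xi|\ge1$,
\begin{equation}\label{curve}
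\Big|\int_{\p\Omega}a\,e^{i\xi\cdot x}\Big|\le C|\xi|^{-\frac12}\nm a_{H^s}.
\end{equation}
Parametrize a component of $\p\Omega$ by arclength $t$, and expand $a=\sum_j\hat a_je^{i\kappa_jt}$ in Fourier series. The modes with $|\kappa_j|>|\xi|/2$ have total $L^2$ norm at most $C|\xi|^{-s}\nm a_{H^s}$.

For the other modes, consider the phase $\Phi=\xi\cdot x(t)+\kappa_jt$. Since the curvature does not vanish, the condition $|\xi\cdot x'(t)|\ge\frac34|\xi|$ splits the curve into a bounded number of arcs. Where it holds, $|\Phi'|\ge|\xi|/4$ and $|\Phi''|\le C|\xi|$, so integration by parts gives the bound $C/|\xi|$. Elsewhere $|\Phi''|\ge c|\xi|$, and we use van der Corput's lemma \cite[Chapter VIII]{St}: if $|\Phi''|\ge L$ on an interval, then $|\int e^{i\Phi}|\le CL^{-1/2}$ over that interval. Since $\sum_j|\hat a_j|\le C\nm a_{H^s}$, this proves \eqref{curve}.

By interpolation, $\nm{F_\nu}_{H^s}\le C|\nu|^{s-1}Q_\nu$, where $Q_\nu=|\nu|\nm{F_\nu}_{L^2}+\nm{F_\nu}_{H^1}$. By \eqref{parseval}, $\sum_\nu Q_\nu^2\le C$. As $H^s$ is an algebra on a curve, \eqref{curve} gives
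\[
|I|\le C\e^{\frac12}\nm\phi_{H^s}\sum_\nu|\nu|^{s-\frac32}Q_\nu\le C\e^{1-s}\Big(\sum_\nu|\nu|^{2s-3}\Big)^{\frac12}\le C\e^{\frac32-2s}.
\]
Take $s$ close to $\frac12$.
\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness were obtained after Lemma \ref{comparison}. We may assume that $\e$ is small.

\step1{Passage to the tangent half-space}
Fix $x_0\in\p\Omega$, and put $n=n(x_0)$ and $\theta=x_0/\e$. In a ball of fixed radius about $x_0$, the domain lies above the graph of a function $\phi_0$ on the tangent plane, with $\phi_0(0)=0$ and $|\nabla\phi_0(x')|\le C_\Omega|x'|$.

After rescaling, the graph is that of $\phi(y')=\e^{-1}\phi_0(\e y')$. For $\lambda=(C_\Omega\e)^{1/2}$ we have $|\nabla\phi|\le\lambda$ on $|y'|<1/\lambda$. Theorem \ref{stability}, with base point $\theta$, gives
\[
|N^{\Omega/\e}(\theta,-w)-N^{\Pi_{n,\theta}}(\theta,-w)|\le C\e^{\frac\gamma2}|w\cdot n|^{-\gamma}.
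\]
Compare \eqref{sharpdatum} with \eqref{defH}, \eqref{defG} and \eqref{formula}. We obtain
\[
\sup_{\p\Omega}|G^\sharp_\e-G_\e|\le C\e^{\frac\gamma2}\sup|g|.
\]
With $\gamma=1-2\delta$, part (a) follows from Theorem \ref{remainder} and \eqref{poisson}.

\step2{Averaging along the boundary}
The functions $g$ and $H$ are bounded. By Theorem \ref{weight}, $G$ is therefore continuous under the hypotheses of (b). Under those of (c), it lies in $C^\gamma$ for every $\gamma<1$. By \eqref{poisson},
\[
\nm{\cU[G_\e]-\cU[D]}_{L^2(\Omega)}\le C\nm{G_\e-D}_{H^{-1/2}(\p\Omega)}.
\]
Lemmas \ref{qualitative} and \ref{quantitative}, applied to $F=G-D$, now give (b) and (c).
\end{proof}

\begin{remark}\label{normalization}
Let $\Omega$ be a ball and $g=E$, which is admissible in (b) by \eqref{cellregularity}. Then $u^\e=E_\e$, so $D\equiv1$. Thus $\int_{\T^d}\int_\s EH\ud w\ud\theta=1$ for every $n$. Since $H\ge0$, the datum $D$ is always a weighted average of $g/E$.
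\end{remark}

\subsection{Extrapolation Length}

\begin{proof}[Proof of Theorem \ref{vacuum}]
We use the correctors of $\cM_1$, evaluated at $x/\e$.

\step1{Interior solution}
Let $V$ solve $A:\nabla^2V=T_{lij}\p_{lij}U_0$ with $V=0$ on $\p\Omega$. Put $Z=U_0+\e V$ and
\[
v_a=Z+\e\chi_j\p_jZ+\e^2\chi_{ij}\p_{ij}Z+\e^3\chi_{lij}\p_{lij}Z.
\]
By \eqref{expansion} and the definition of $\chi_{lij}$,
\[
(\cM_1)_\e v_a=-\e^2A:\nabla^2Z+\e^3T_{lij}\p_{lij}Z+O(\e^4)=\e^2f+O(\e^4).
\]
On $\p\Omega$ we have $v_a=\e(\chi\cdot n)\p_nU_0+O(\e^2)$.

\step2{Boundary layer}
Let $u_1^\e$ solve \eqref{transport} with the datum
\[
g_1(x,\theta,w)=-E(\theta,w)\big(\chi(\theta,w)\cdot n(x)\big)\p_nU_0(x).
\]
By \eqref{cellregularity}, $g_1$ has the regularity required in Theorem \ref{main}(b), and under (H4) that required in (c). By \eqref{length}, its effective datum is $D_1=\ell(n)\p_nU_0$. Hence $\nm{u_1^\e-E_\e\,\cU[D_1]}_{L^2}$ is $o(1)$ in the first case and $O(\e^{1/2-\delta})$ in the second.

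\step3{Remainder}
The function $r=(u^\e-\e u_1^\e)/E_\e-v_a$ satisfies $(\cM_1)_\e r=O(\e^4)$ and has in-flow datum $O(\e^2)$. Let $Y=C_0-|x|^2$ with $C_0$ large. Then
\[
W=Y+\e\chi_j\p_jY+\e^2\chi_{ij}\p_{ij}Y
\]
satisfies $1\le W\le C$ and $(\cM_1)_\e W=2\e^2\operatorname{tr}A$. Comparison with $\pm C\e^2W$ gives $|r|\le C\e^2$. Since $U_1=V+\cU[D_1]$, the theorem follows.
\end{proof}

\subsection{Sharpness}\label{sharp}

Both examples use $\sigma=k=E=E^*=1$.

First take $g=w_1$. Then $|u^\e|\le1$ and $|\e w\cdot\nabla u^\e|\le2$. Suppose that $\dist(x,\p\Omega)\le c\e$, and let $n$ be the normal at the nearest boundary point. For small $\e$ and $w\cdot n\ge\frac12$, the backward ray from $x$ reaches $\p\Omega$ within distance $3c\e$. Hence $|u^\e(x,w)-w_1|\le6c$. The variance of $w_1$ on this cap is bounded below, uniformly in $n$. Fixing $c$ small, we find
\[
\nm{u^\e-U}_{L^2(\Omega\times\s)}\ge c'\e^{\frac12}
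\]
for every function $U$ of $x$ alone. So the exponent $\frac12$ in Theorem \ref{main} is optimal.

Next take $g=\cos(2\pi\theta_1)$. Here $H$ does not depend on $\theta$, so $G=g$ by Remark \ref{normalization}. Suppose that $\p\Omega$ contains a flat piece $\Gamma_0\subset\{x_1=1\}$ of positive measure, and that $n\ne\pm e_1$ almost everywhere outside $\Gamma_0$. The right-hand side of \eqref{parts} applies to $C^1$ amplitudes supported away from $\overline{\Gamma_0}$, and we take $\Gamma_0$ closed. As in Lemma \ref{qualitative}, it follows that $G_\e-\cos(2\pi/\e)\mathbf 1_{\Gamma_0}\to0$ in $H^{-1/2}(\p\Omega)$. Theorem \ref{main}(a) then gives
\[
u^\e-\cos(2\pi/\e)\,\cU[\mathbf 1_{\Gamma_0}]\to0\quad\text{in }L^2(\Omega\times\s),
\]
so $u^\e$ has no limit. The condition on the normals in Theorem \ref{main}(b) therefore cannot be omitted.

\end{document}
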